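\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\too}{\longrightarrow}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
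\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fY}{{\mathfrak Y}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\baselineskip=15.5pt

\title[Rigid analytic Torelli theorem]{Torelli theorem for the rigid
analytic moduli spaces of connections on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth projective curve of genus at least three over a
complete algebraically closed non--archimedean field of characteristic
zero. Let $\cM_X$ be the moduli space of logarithmic
$\SL(r)$--connections on $X$ of degree coprime to $r$. Over the complex
numbers, the analytic space underlying $\cM_X$ is the same for all curves
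of a given genus. We show that in the non--archimedean case this analytic
space determines $X$, and we deduce the same for $\GL(r)$--connections.

We also show that every rigid analytic morphism between smooth
quasiprojective varieties respects Deligne's Hodge filtration. Neither
result needs an assumption on the residue characteristic or on the
reduction.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be an algebraically closed field of characteristic zero, complete
for a nontrivial non--archimedean absolute value. The rigid analytic space
attached to a variety $Z$ over $K$ is written $Z^\an$. Fix coprime
integers $r\,\geq\, 2$ and $d$.

Take a connected smooth projective curve $X$ over $K$ of genus
$g\,\geq\, 3$, and a point $x_0$ on it. Let $\cM_X$ be the moduli space of
pairs $(E,\nabla)$, where
\begin{itemize}
\item $E$ is a vector bundle on $X$ of rank $r$ with
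$\det E\,\cong\,\cO_X(dx_0)$, and
\item $\nabla$ is a logarithmic connection on $E$, with residue
$-\frac{d}{r}\mathrm{Id}$ at $x_0$ and no other pole, which induces the
exterior derivative on $\cO_X(dx_0)$.
\end{itemize}
It is a smooth irreducible quasiprojective variety of dimension
$2(r^2-1)(g-1)$.

Over $\CC$, the Riemann--Hilbert correspondence makes the moduli spaces of
any two curves of the same genus analytically isomorphic. We answer the
question of when two of them are analytically isomorphic over $K$.

\begin{theorem}\label{thm:A}
Let $X$ and $Y$ be pointed connected smooth projective curves over $K$ of
genus at least three. If the rigid analytic spaces $\cM_X^\an$ and
$\cM_Y^\an$ are isomorphic, then the curve $X$ is isomorphic to $Y$.
\end{theorem}

Dropping both conditions on the determinant, we get the moduli space
$\widehat\cM_X$ of logarithmic $\GL(r)$--connections.

\begin{theorem}\label{thm:B}
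If $\widehat\cM_X^\an$ and $\widehat\cM_Y^\an$ are isomorphic, then $X$ is
isomorphic to $Y$.
\end{theorem}

A biholomorphism between complex varieties can move the Hodge filtration.
Our third theorem says that this never happens over $K$.

\begin{theorem}\label{thm:C}
Let $U$ and $V$ be smooth quasiprojective varieties over $K$, and let
$\phi\,:\,U^\an\,\too\, V^\an$ be any analytic morphism. Then
$$
\phi^*\big(F^pH^i_\dR(V)\big)\,\subset\, F^pH^i_\dR(U)
$$
for all $i$ and $p$, where $F^\bullet$ is Deligne's Hodge filtration. In
particular, the logarithmic Hodge numbers of $U$ depend only on $U^\an$.
\end{theorem}

Biswas and Mu\~noz proved Theorems \ref{thm:A} and \ref{thm:B} for
\emph{algebraic} isomorphisms \cite{BM}. On the non--archimedean side, the
following is known.
\begin{itemize}
\item Maculan studied the analytic moduli space of connections of rank one
\cite{Ma}. Maculan and Poineau proved that on any variety the algebraic
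functions are dense in the analytic ones \cite{MP}. As $\cM_X$ has only
constant algebraic functions \cite{BR}, this rules out an analytic
isomorphism with a character variety. It does not compare the moduli
spaces of two curves.

\item When the varieties and the morphism are all defined over a
discretely valued $p$--adic field with perfect residue field, one can
recover the filtered de Rham cohomology from the Galois action on \'etale
cohomology; see \cite{DLLZ}, \cite{LP}. Over $\CC((t))$, limit mixed Hodge
structures have been studied analytically by Berkovich, beginning with
\cite{Be2}.
\end{itemize}
We know of no earlier Torelli theorem for $\cM_X^\an$, nor of a proof of
Theorem \ref{thm:C} for a general $K$. Note that there is no infinitesimal
version of Theorem \ref{thm:A}, because isomonodromic deformation
identifies the moduli spaces of infinitesimally near curves (compare
\cite[Section 8]{Si}).

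As in \cite{BM}, we find the Jacobian of $X$ in the third cohomology of
$\cM_X$, and we take from that paper the description of this group and of
its polarization. Over $K$ there is no period lattice, so Theorem
\ref{thm:C} does not produce a map of Jacobians. Instead we prove that the
second Chern class of an analytic vector bundle, integrated over an affine
quadric surface, is the class of an algebraic line bundle (Proposition
\ref{prop:key}). The proof combines the determinant line of a loop,
familiar from \cite{PS}, with the method of Kerz, Saito and Tamme of
working modulo units close to $1$ \cite{KST}.

Theorem \ref{thm:C} is proved in Section \ref{sec:hodge}, which is
independent of Sections \ref{sec:quadric}--\ref{sec:torelli}.

\section{Preliminaries}\label{sec:prelim}

Rigid spaces are regarded as adic spaces. The valuation ring of $K$ is
$K^\circ$. For $R\,\in\,|K^*|$, the closed disc of radius $R$ is $\BB_R$,
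and $\BB\,=\,\BB_1$. We use GAGA for projective schemes over $K$, and over
affinoid algebras \cite{Ko}.

Fix a prime $\ell$ invertible in $K^\circ$, and an identification
$\ZZ_\ell(1)\,=\,\ZZ_\ell$. Let $\Lambda\,=\,\ZZ/\ell^k\ZZ$, with $k$
arbitrary. We need three standard properties of \'etale cohomology
\cite{Be1}, \cite{Hu}, \cite{JP}:
\begin{itemize}
\item[(E1)] $H^i(Z,\Lambda)\,=\,H^i(Z^\an,\Lambda)$ for every variety $Z$;
\item[(E2)] $H^i(T,\Lambda)\,=\,H^i(\BB\times T,\Lambda)$ for every
affinoid $T$;
\item[(E3)] $H^i(T,\Lambda)$ is finite for every smooth affinoid $T$.
\end{itemize}
By (E1), analytic morphisms of varieties act on $\ell$--adic cohomology.

It will be convenient to allow as a parameter space any sheaf of sets
$\cP$ on the big \'etale site of affinoids over $K$. Its cohomology is
that of the site of affinoids over $\cP$. By the Leray spectral sequence,
(E2) and the projective bundle formula hold with $\cP$ as the base. So
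vector bundles on $\cP$ have Chern classes, and two maps joined by a
homotopy with parameter $\BB$ agree on cohomology.

\begin{lemma}\label{lem:trivial}
Let $T$ be an affinoid and $\cV$ a vector bundle on $\BB^n\times T$. There
is a finite affinoid covering $\{T_i\}$ of $T$ such that $\cV$ is trivial
on each $\BB^n\times T_i$.
\end{lemma}

\begin{proof}
Let $t$ be a point of the Berkovich spectrum of $T$. Finitely generated
projective modules over a Tate algebra are free \cite{Lu}, so $\cV$ has a
basis on the fiber over $t$. Sections defined over neighborhoods of $t$
are dense in the sections on the fiber, so we may assume that the basis
extends over an affinoid neighborhood. The locus where the extended
sections are not a basis is compact and misses the fiber. Hence its image
in $T$ misses a neighborhood of $t$. Now use the compactness of $T$.
\end{proof}

For $0\,<\,\rho\,<\,1$, let $\cO(\rho)$ be the sheaf whose sections on an
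affinoid are the functions of supremum seminorm less than $\rho$. For
$R\,\in\,|K^*|$ with $R\,>\,1$, put
$$
\cG_R\,:=\,\cO^*/(1+\cO(1/R))\, .
$$
A line bundle $L$ defines a $\cG_R$--torsor $[L]$. The sheaf $1+\cO(1/R)$
is uniquely $\ell$--divisible, so the sequence
$$
0\,\too\,\Lambda\,\too\,\cG_R\,\stackrel{\ell^k}{\too}\,\cG_R\,\too\,0
$$
is exact for the \'etale topology. Thus a $\cG_R$--torsor has a first
Chern class with coefficients in $\Lambda$, and $c_1([L])\,=\,c_1(L)$.

\begin{lemma}\label{lem:limit}
For a smooth affinoid $T$, the map
$\Pic(T)\,\too\,\varprojlim_R H^1(T,\cG_R)$ is bijective, the cohomology
being taken in the analytic topology.
\end{lemma}

\begin{proof}
By a theorem of Bartenwerfer, there is $0\,<\,s\,<\,1$ such that
$H^i(T,\cO(s\rho))\,\too\, H^i(T,\cO(\rho))$ vanishes for all $\rho$ and
all $i\,>\,0$; see \cite[Corollary 18]{KST}. For small $\rho$ the
logarithm identifies $1+\cO(\rho)$ with $\cO(\rho)$. Hence the inverse
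systems $H^i(T,1+\cO(1/R))$, for $i\,=\,1,2$, are zero as pro--groups. The
lemma follows from the long exact cohomology sequence.
\end{proof}

By an \emph{affine bundle} we mean a torsor for an algebraic vector
bundle.

\begin{lemma}\label{lem:pic}
Let $Z\,\too\, W$ be an affine bundle over a smooth projective variety.
Every line bundle on $Z^\an$ is the pullback of an algebraic line bundle
on $W$.
\end{lemma}

\begin{proof}
For a smooth affinoid $T$ we have
$\Pic(T)\,=\,\Pic(\bA^{1,\an}\times T)$ by \cite[Corollary 5]{KST}. The
two spaces also have the same units, since an entire function without
zeros is constant. By the Leray spectral sequence for $\cO^*$, both
statements extend to every smooth rigid space $T$. By induction they hold
for $\bA^{n,\an}\times T$. The same spectral sequence now gives
$\Pic(Z^\an)\,=\,\Pic(W^\an)$, which is $\Pic(W)$ by GAGA.
\end{proof}

\begin{lemma}\label{lem:transport}
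Let $T$ be an affinoid and $L$ a line bundle on $\BB_R^n\times T$. For
$s,s'\,\in\,\{0,1\}^n$ there is a canonical isomorphism of
$\cG_R$--torsors on $T$
$$
[L|_{s\times T}]\,\too\,[L|_{s'\times T}]\, ,
$$
to be called the \emph{transport}. Transports are transitive. They commute
with isomorphisms of line bundles, with base change in $T$, and with
restriction to the disc $\{s+u(s'-s)\,:\,u\in\BB_R\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trivial}, locally on $T$ there is a nowhere vanishing
section $v$ of $L$. Send $v(s)$ to $v(s')$. Any other choice is $fv$ for a
unit $f$. Over a $K$--point of $T$ we have
$f\,=\,f(0)(1+\sum_{\nu\neq 0}a_\nu t^\nu)$ with $|a_\nu|R^{|\nu|}<1$, and
therefore $|f(s)/f(s')-1|\,<\,1/R$. By the maximum principle,
$f(s)/f(s')$ is a section of $1+\cO(1/R)$. So the map of torsors does not
depend on $v$, and the local maps glue. The remaining assertions follow
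from this independence.
\end{proof}

\section{Analytic vector bundles on the affine quadric}\label{sec:quadric}

Let $Q$ be the complement of the diagonal in $\PP^1\times\PP^1$. It is an
affine surface, and the first projection makes it an affine bundle over
$\PP^1$. So for any variety $Z$, the spaces $Q\times Z$ and
$\PP^1\times Z$ have the same cohomology, and integration along $\PP^1$
defines
$$
\int_Q\,:\,H^4(Q\times Z,\ZZ_\ell)\,\too\, H^2(Z,\ZZ_\ell)\, .
$$

\begin{proposition}\label{prop:key}
Let $W$ be a smooth projective variety, and $Z\,\too\, W$ an affine bundle
whose total space is affine. Let $\cV$ be an analytic vector bundle on
$(Q\times Z)^\an$ with trivial determinant. Then
$$
\int_Q c_2(\cV)\,\in\, H^2(Z,\ZZ_\ell)\,=\,H^2(W,\ZZ_\ell)
$$
is the first Chern class of an algebraic line bundle on $W$.
\end{proposition}

If $\cV$ came from $\PP^1\times Z^\an$, the determinant of cohomology
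would give the line bundle. We will imitate that construction on a large
part of $Q$, with an error that tends to zero as this part grows.

Let $(z,w)$ be the coordinates of $\PP^1\times\PP^1$. The surface $Q$ is
covered by two affine planes, with coordinates $(z,y)$ and $(z',y')$,
where
$$
y\,=\,\frac{1}{w-z}\, ,\qquad z'\,=\,\frac1z\, ,\qquad y'\,=\,z^2y+z\, .
$$
Fix $R\,\in\,|K^*|$ with $R\,>\,1$, and consider the two polydiscs
$$
Q_0\,=\,\{|z|\leq 1,\ |y|\leq R\}\, ,\qquad
Q_\infty\,=\,\{|z'|\leq 1,\ |y'|\leq R\}\, .
$$
Their intersection is $Q_{0\infty}\,=\,\{|z|=1,\ |y|\leq R\}$. Their union
$Q(R)$ is a disc bundle over $\PP^1$, so by (E2) the map $\int_Q$ is also
defined on the cohomology of $Q(R)\times\cP$ for any sheaf $\cP$. Let
$\bS\,=\,\{|z|=1\}$. For $t\,\in\,\BB_R$, define a section
$$
\sigma_t\,:\,\bS\,\too\, Q_{0\infty}\, ,\qquad y\,=\,-t/z\, ,\quad
y'\,=\,(1-t)z\, .
$$
Then $\sigma_0$ extends to a section of $Q_0$ over $\{|z|\leq 1\}$, and
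$\sigma_1$ extends to a section of $Q_\infty$ over $\{|z'|\leq 1\}$. For a
function $a$ on $Q_{0\infty}$ we write $a(t)\,:=\,a\circ\sigma_t$.

Let $T$ be an affinoid open subset of $Z^\an$, and fix a trivialization of
$\det\cV$. Let $o\,\in\, Q_{0\infty}$ be the point $(z,y)\,=\,(1,0)$, and
let $\cV_o$ be the restriction of $\cV$ to $o\times T$. We use the same
symbol for the pullback of $\cV_o$ to any space over $T$.

\begin{definition}\label{def:P}
For an affinoid $T'$ over $T$, let $\cP(T')$ be the set of pairs
$e\,=\,(e_0,e_\infty)$, where $e_i\,:\,\cV\,\too\,\cV_o$ is an isomorphism
of determinant one over $Q_i\times T'$ which is the identity on
$o\times T'$.
\end{definition}

This is a sheaf over $T$. It has sections over an affinoid covering of
$T$, by Lemma \ref{lem:trivial}.

\begin{lemma}\label{lem:contractible}
The map $H^*(T,\Lambda)\,\too\, H^*(\cP,\Lambda)$ is bijective.
\end{lemma}

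\begin{proof}
A section of $\cP$ over $T'$ identifies $\cP\times_TT'$ with the sheaf of
pairs $(a,b)$ of determinant one automorphisms of $\cV_o$, over $Q_0$ and
$Q_\infty$ respectively, which are the identity at $o$. Contracting the
two polydiscs linearly to $o$ gives a homotopy, with parameter $\BB$,
between the identity map of this sheaf and its projection to the unit
section. Hence $\cP\times_TT'$ and $T'$ have the same cohomology. Apply
the Leray spectral sequence to $\cP\,\too\, T$.
\end{proof}

Let $\gamma$ be a determinant one automorphism of $\cV_o$ over
$\bS\times T'$. Using it as a transition function from $\{|z'|\leq 1\}$ to
$\{|z|\leq 1\}$, we get a vector bundle $\cW(\gamma)$ on $\PP^1\times T'$.
Define a line bundle on $T'$ by
$$
\cD(\gamma)\,:=\,\big(\det R\Gamma(\PP^1,\cW(\gamma))\big)^{-1}\, .
$$
If $\alpha$ and $\beta$ are determinant one automorphisms over
$\{|z|\leq 1\}$ and $\{|z'|\leq 1\}$ respectively, then the pair
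$(\alpha,\beta^{-1})$ is an isomorphism from $\cW(\gamma)$ to
$\cW(\alpha\gamma\beta)$. It induces an isomorphism
\begin{equation}\label{eq:gauge}
\cD(\gamma)\,\too\,\cD(\alpha\gamma\beta)\, .
\end{equation}
These isomorphisms are compatible with composition and with base change.

For $e\,\in\,\cP(T')$, let $g_e\,=\,e_0e_\infty^{-1}$ be the transition
function of $\cV$ on $Q_{0\infty}\times T'$. The line bundles
$\cD_e\,:=\,\cD(g_e(0))$ define a line bundle $\cD$ on $\cP$.

\begin{lemma}\label{lem:descent}
The $\cG_R$--torsor $[\cD]$ descends to a torsor $\lambda_R$ on $T$. The
class of $\lambda_R$ in $H^1(T,\cG_R)$ is compatible with shrinking $T$
and with decreasing $R$.
\end{lemma}

\begin{proof}
Let $e$ and $e'\,=\,(ae_0,b^{-1}e_\infty)$ be two elements of $\cP(T')$,
and put $g\,=\,g_e$. Then $g_{e'}\,=\,agb$. The automorphism $a(0)$
extends over $\{|z|\leq 1\}$, and $b(1)$ extends over $\{|z'|\leq 1\}$.
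Let $\tau_{e'e}$ be the composition
$$
[\cD(g(0))]\,\too\,[\cD(a(0)g(0)b(1))]\,\too\,[\cD(a(0)g(0)b(0))]
\,=\,[\cD_{e'}]\, .
$$
Here the first map is Eqn.\ \eqref{eq:gauge}, and the second is the
transport for the line bundle $\cD(a(0)g(0)b(t))$ on $\BB_R\times T'$.

To check the cocycle condition, take a third element
$e''\,=\,(a'e'_0,b'^{-1}e'_\infty)$, and consider the line bundle
$$
L(s,t)\,:=\,\cD\big(a'(0)\,a(0)\,g(0)\,b(s)\,b'(t)\big)
$$
on $\BB_R^2\times T'$. Eqn.\ \eqref{eq:gauge} identifies $\cD_e$ with
$L(1,1)$. It also identifies the whole family $\cD(a(0)g(0)b(s))$ with
$L(s,1)$, and in particular $\cD_{e'}$ with $L(0,1)$. Finally
$\cD_{e''}\,=\,L(0,0)$. Under these identifications $\tau_{e'e}$ is the
transport from $(1,1)$ to $(0,1)$, the map $\tau_{e''e'}$ is the transport
from $(0,1)$ to $(0,0)$, and $\tau_{e''e}$ is the transport from $(1,1)$
to $(0,0)$. By Lemma \ref{lem:transport} we have
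$\tau_{e''e'}\circ\tau_{e'e}\,=\,\tau_{e''e}$.

So $[\cD]$ descends. The resulting torsor is locally trivial in the
analytic topology, because $\cP$ has local sections there. Every step of
the construction commutes with restriction to a smaller $T$ or a smaller
radius.
\end{proof}

\begin{lemma}\label{lem:chern}
We have $c_1(\lambda_R)\,=\,\int_Qc_2(\cV)$ in $H^2(T,\Lambda)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:contractible} we may pull back to $\cP$, where the
left--hand side becomes $c_1(\cD)$. Let $g(z,y)$ be the tautological
transition function on $Q_{0\infty}\times\cP$. The transition function
$g(z,uy)$, with $u\,\in\,\BB$, defines a vector bundle on
$\BB\times Q(R)\times\cP$. At $u\,=\,1$ it is $\cV$, and at $u\,=\,0$ it
is the pullback of $\cW\,:=\,\cW(g(z,0))$ from $\PP^1\times\cP$. Hence
$\int_Qc_2(\cV)\,=\,\int_{\PP^1}c_2(\cW)$ on $\cP$. It remains to see that
\begin{equation}\label{eq:RR}
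\int_{\PP^1}c_2(\cW)\,=\,-c_1\big(\det R\Gamma(\PP^1,\cW)\big)\, .
\end{equation}

Let $\cB$ be the algebraic stack of $\SL(n)$--bundles on $\PP^1$, where
$n$ is the rank of $\cV$; we may assume $n\,\geq\,2$. For the universal
bundle, Eqn.\ \eqref{eq:RR} holds with coefficients in $\QQ_\ell$ by the
Grothendieck--Riemann--Roch theorem. Since
$H^2(\cB,\ZZ_\ell)\,=\,\ZZ_\ell$ has no torsion (see \cite{AB}), it holds
with coefficients in $\ZZ_\ell$, and so in $\Lambda$. By GAGA over
affinoid bases, the analytification of $\cB$ classifies analytic families
of such bundles. Therefore Eqn.\ \eqref{eq:RR} follows by pullback.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Write $Z^\an$ as an increasing union of affinoid open subsets $T_j$. By
Lemmas \ref{lem:descent} and \ref{lem:limit}, the classes $\lambda_R$ come
from a unique $L_j\,\in\,\Pic(T_j)$, and $L_{j+1}|_{T_j}\,\cong\, L_j$.
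Choosing such isomorphisms, we glue the $L_j$ to a line bundle $L$ on
$Z^\an$. By Lemma \ref{lem:chern}, the classes $c_1(L)$ and
$\int_Qc_2(\cV)$ agree on every $T_j$. By (E3),
$$
H^2(Z^\an,\Lambda)\,=\,\varprojlim\nolimits_j H^2(T_j,\Lambda)\, ,
$$
so they agree on $Z^\an$. As $L$ does not depend on $\Lambda$, they agree
with coefficients in $\ZZ_\ell$. Lemma \ref{lem:pic} finishes the proof.
\end{proof}

\section{The third cohomology of the moduli space}\label{sec:moduli}

In this section and the next, cohomology has coefficients in $\QQ_\ell$.
The results that we quote were proved over $\CC$. They hold over $K$,
because $(X,x_0)$ is defined over an algebraically closed subfield which
embeds in $\CC$.

Let $\cN_X$ be the moduli space of stable bundles of rank $r$ and
determinant $\cO_X(dx_0)$. It is smooth, projective and rationally
connected. The connections whose underlying bundle is stable form a dense
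open subset $\cU\,\subset\,\cM_X$. This subset is an affine bundle over
$\cN_X$, and its complement has codimension at least two
\cite[Lemma 3.1]{BM}. We get a restriction homomorphism
\begin{equation}\label{eq:res}
H^i(\cM_X)\,\too\, H^i(\cU)\,=\,H^i(\cN_X)\, .
\end{equation}
It is bijective for $i\,\leq\, 3$; in particular $H^1(\cM_X)\,=\,0$ and
$\dim H^2(\cM_X)\,=\,1$ \cite[Proposition 3.2, Lemma 4.1]{BM}.

Since $r$ and $d$ are coprime, there is a universal vector bundle $\cE_X$
on $X\times\cM_X$. Define
$$
\mu_X\,:\,H^1(X)\,\too\, H^3(\cM_X)\, ,\qquad
a\,\longmapsto\,\int_Xa\cup\ch_2(\cE_X)\, .
$$
The class $c_1(\cE_X)$ has no component in $H^1(X)\otimes H^1(\cM_X)$, so
$\mu_X$ does not depend on the choice of $\cE_X$. The corresponding map
for $\cN_X$ is an isomorphism \cite{MN}, \cite[Theorem 3]{NR}. Hence so is
$\mu_X$.

Put $m\,=\,(r^2-1)(g-1)-3$, and take a nonzero $\theta\,\in\, H^2(\cM_X)$.
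It is proved in \cite[Section 4]{BM} that the products
$\alpha\cup\beta\cup\theta^m$, for $\alpha,\beta\,\in\, H^3(\cM_X)$, span
a line. The resulting alternating form on $H^1(X)$ is preserved up to
scalars by the monodromy group $\mathrm{Sp}(2g,\ZZ)$, so it is a multiple
of the intersection form. Thus there is a nonzero class $\xi$ such that
\begin{equation}\label{eq:pol}
\mu_X(a)\cup\mu_X(b)\cup\theta^m\,=\,\langle a,b\rangle\,\xi
\qquad\text{for all }a,b\,\in\, H^1(X)\, .
\end{equation}

We need a family of rational curves which inverts $\mu_X$ exactly, and not
merely up to a multiple.

\begin{lemma}\label{lem:lines}
There is a morphism $f\,:\,\PP^1\times X\,\too\,\cN_X$ such that, with the
identification in Eqn.\ \eqref{eq:res},
$$
\int_{\PP^1}f^*\mu_X(a)\,=\,a\qquad\text{for all }a\,\in\, H^1(X)\, .
$$
\end{lemma}

\begin{proof}
Let $S$ be a second copy of $X$, which serves as the parameter space.
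Write $(r,d)\,=\,(r_1,d_1)+(r_2,d_2)$ with $r_1,r_2\,>\,0$ and
$r_1d_2-r_2d_1\,=\,1$. Then $r_i$ and $d_i$ are coprime. The moduli space
of stable bundles of rank $r_i$ and degree $d_i$ is therefore fine, and
its determinant map is smooth and projective with rationally connected
fibers. Such a fibration has a section over any smooth curve \cite{GHS}.
So there are families $\cF_1$, $\cF_2$ of stable bundles on $X\times S$,
of ranks $r_1$ and $r_2$, with
\begin{equation}\label{eq:det}
\det\cF_{1,s}\,\cong\,\cO_X((d_1-1)x_0+s)\, ,\qquad
\det\cF_{2,s}\,\cong\,\cO_X((d_2+1)x_0-s)
\end{equation}
for all $s\,\in\, S$.

By stability $\mathrm{Hom}(\cF_{2,s},\cF_{1,s})\,=\,0$. Hence the spaces
$\mathrm{Ext}^1(\cF_{2,s},\cF_{1,s})$ form a vector bundle $\cH$ on $S$,
of rank $r_1r_2(g-1)+1\,\geq\,3$. After tensoring $\cF_1$ with a
sufficiently ample line bundle on $S$, the bundle $\cH$ is globally
generated. It then has two sections which are independent at every point.
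Their linear combinations define an extension
$$
0\,\too\,\cF_1\otimes\cO_{\PP^1}(1)\,\too\,\cF\,\too\,\cF_2\,\too\,0
$$
on $X\times\PP^1\times S$, which is nonsplit over each point of
$\PP^1\times S$. When $r_1d_2-r_2d_1\,=\,1$, every such nonsplit extension
of stable bundles is stable \cite[Lemma 2.1]{Ra}. Let $f$ be the
classifying morphism of $\cF$.

The pullback of the universal bundle differs from $\cF$ by a line bundle
on $\PP^1\times S$. This does not affect the component of $\ch_2$
involving $H^1(X)$, because $c_1(\cF)$ has no such component. Now
$\int_{\PP^1}\ch_2(\cF)\,=\,c_1(\cF_1)$. By Eqn.\ \eqref{eq:det}, this is
the class of the diagonal in $X\times S$ plus classes pulled back from the
two factors. As a correspondence it induces the identity on $H^1$.
\end{proof}

\section{Analytic Torelli type theorems}\label{sec:torelli}

Let $X$ and $Y$ be as in Theorem \ref{thm:A}. For an analytic morphism
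$\phi\,:\,\cM_X^\an\,\too\,\cM_Y^\an$, put
$$
\phi^\sharp\,:=\,\mu_X^{-1}\circ\phi^*\circ\mu_Y\,:\,H^1(Y)\,\too\,
H^1(X)\, .
$$
Recall that $H^1(X)$ is the rational Tate module of $\Pic^0(X)$.

\begin{proposition}\label{prop:hom}
For every analytic morphism $\phi$, the map $\phi^\sharp$ is induced by a
unique homomorphism of abelian varieties
$h_\phi\,:\,\Pic^0(Y)\,\too\,\Pic^0(X)$.
\end{proposition}

\begin{proof}
By Jouanolou's construction \cite{Jo}, there is an affine bundle
$Z\,\too\, Y\times X$ with $Z$ affine. Since $Q\times Z$ is affine, every
affine bundle over it has a section. So the composition
$$
Q\times Z\,\too\,\PP^1\times X\,\stackrel{f}{\too}\,\cN_X
$$
lifts to a morphism $\widetilde f\,:\,Q\times Z\,\too\,\cU\,\subset\,
\cM_X$. Let $\cV$ be the pullback of $\cE_Y\oplus(\det\cE_Y)^{-1}$ by the
analytic morphism
$$
(\mathrm{pr}_Y,\ \phi\circ\widetilde f)\,:\,(Q\times Z)^\an\,\too\,
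(Y\times\cM_Y)^\an\, .
$$
Its determinant is trivial, so $\ch_2(\cV)\,=\,-c_2(\cV)$. By Proposition
\ref{prop:key}, there is an algebraic line bundle $L$ on $Y\times X$ with
$$
c_1(L)\,=\,\int_Q\ch_2(\cV)\, .
$$

We compute the action of this class on $H^1(Y)$. On cohomology,
$\widetilde f^*$ is the map in Eqn.\ \eqref{eq:res} followed by $f^*$; in
particular its image comes from $\PP^1\times X$. The summand
$(\det\cE_Y)^{-1}$ contributes no component involving $H^1(Y)$. Using the
K\"unneth decomposition of $\ch_2(\cE_Y)$, we find that the correspondence
$c_1(L)$ sends $a\,\in\, H^1(Y)$ to
$$
\int_{\PP^1}f^*\phi^*\mu_Y(a)\,=\,\int_{\PP^1}f^*\mu_X(\phi^\sharp a)\, ,
$$
which is $\phi^\sharp a$ by Lemma \ref{lem:lines}. So the homomorphism of
Jacobians given by the divisorial correspondence $L$ induces
$\phi^\sharp$. It is unique because the Tate module is a faithful functor.
\end{proof}

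Theorem \ref{thm:A} is a special case of the next statement.

\begin{theorem}\label{thm:main}
Suppose that analytic morphisms $\phi\,:\,\cM_X^\an\,\too\,\cM_Y^\an$ and
$\psi\,:\,\cM_Y^\an\,\too\,\cM_X^\an$ induce mutually inverse maps on
cohomology. Then $X$ is isomorphic to $Y$.
\end{theorem}

\begin{proof}
The maps $\phi^\sharp$ and $\psi^\sharp$ are mutually inverse. So
$h\,:=\,h_\phi$ is an isomorphism with inverse $h_\psi$, and the two
curves have the same genus $g$. Apply the ring isomorphism $\phi^*$ to
Eqn.\ \eqref{eq:pol} for $Y$, and compare with the same equation for $X$.
We get $c\,\in\,\QQ_\ell$ with
$$
\langle\phi^\sharp a,\phi^\sharp b\rangle\,=\,c\,\langle a,b\rangle
\qquad\text{for all }a,b\,\in\, H^1(Y)\, .
$$
In terms of the classes of the theta divisors, this says that
$h^*\Theta_X\,=\,c\,\Theta_Y$. Intersecting with $\Theta_Y^{g-1}$ shows
that $c$ is a positive rational number. Both polarizations are principal,
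so $c^g\,=\,1$, and hence $c\,=\,1$. Thus $h$ is an isomorphism of
principally polarized Jacobians, and the classical Torelli theorem
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The fiber of $\det\,:\,\widehat\cM_X\,\too\,\Pic^d(X)$ over $\cO_X(dx_0)$
is $\cM_X\times H^0(X,\Omega^1_X)\,=\,\cM_X\times\bA^g$. Tensoring with
connections of rank one identifies it with every other fiber.

We claim that every analytic morphism from $(\cM_X\times\bA^g)^\an$ to
$\Pic^d(Y)^\an$ is constant. An analytic morphism
$\bA^{1,\an}\,\too\,\Pic^d(Y)^\an$ is constant, by Lemma \ref{lem:pic}
applied to the pullback of a Poincar\'e bundle to $(Y\times\bA^1)^\an$.
Any two points of $\cU\times\bA^g$ are joined by a chain of images of
$\bA^1$, because $\cN_X$ is rationally connected and affine bundles over
$\bA^1$ have sections. As $\cU$ is dense, the claim follows.

Consequently an isomorphism between $\widehat\cM_X^\an$ and
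$\widehat\cM_Y^\an$ takes fibers of $\det$ into fibers of $\det$, and so
does its inverse. It therefore restricts to an isomorphism
$$
(\cM_X\times\bA^g)^\an\,\cong\,(\cM_Y\times\bA^{g'})^\an\, ,
$$
where $g'$ is the genus of $Y$. Composing with the zero sections and the
projections gives morphisms $\phi$ and $\psi$ as in Theorem
\ref{thm:main}.
\end{proof}

\section{The Hodge filtration under analytic morphisms}\label{sec:hodge}

Let $U$ be a smooth connected quasiprojective variety of dimension $n$.
Choose a smooth projective compactification
$j\,:\,U\,\hookrightarrow\,\overline U$ whose boundary $D$ is a simple
normal crossing divisor. By \cite{De}, GAGA and Kiehl's comparison theorem
\cite{Ki},
$$
H^i_\dR(U)\,=\,H^i(\overline U^\an,\Omega^\bullet(\log D))\,=\,
H^i(U^\an,\Omega^\bullet)\, .
$$
This is how analytic morphisms act on de Rham cohomology. The subspace
$F^p$ is the image of the cohomology of $\Omega^{\geq p}(\log D)$.

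Put $\Omega^q_c\,:=\,\Omega^q_{\overline U}(\log D)(-D)$. By Serre
duality, $F^pH^i_\dR(U)$ is the annihilator of
$H^{2n-i}(\overline U,\Omega_c^{>n-p})$ for the pairing given by the wedge
product and the trace $\tr\,:\,H^{2n}_\dR(\overline U)\,\too\, K$. We will
prove that a class is in $F^p$ by showing that these pairings are
arbitrarily small.

\begin{definition}\label{def:A}
On a smooth rigid space, let $A^q\,\subset\,\Omega^q$ be the
$\cO^+$--submodule generated by the forms
$d\log f_1\wedge\cdots\wedge d\log f_q$, where the $f_i$ are local
sections of $\cO^*$. Here $A^0\,=\,\cO^+$ is the sheaf of functions
bounded by one.
\end{definition}

These sheaves are closely related to the unit balls of Temkin's K\"ahler
seminorm \cite{Te}. If $f$ is a section of $\cO^+$, then locally $f$ or
$1+f$ is invertible, and so $df$ lies in $A^1$. It follows that
$A^\bullet$ is a sheaf of differential graded algebras, flat over
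$K^\circ$, with $A^\bullet\otimes_{K^\circ}K\,=\,\Omega^\bullet$. It is
preserved by pullback along every analytic morphism.

\begin{lemma}\label{lem:trace}
The trace maps $H^{2n}(\overline U^\an,A^\bullet)$ into $K^\circ$.
\end{lemma}

\begin{proof}
The space $\overline U^\an$ has cohomological dimension at most $n$
\cite[Section 2.5]{JP}. So it is enough to treat a class in
$H^n(\overline U^\an,A^n)$.

The space $\overline U^\an$ is the inverse limit of its formal models
$\fY$, under the specialization maps $\spe$. Hence our class comes from
$H^n(\fY,\spe_*A^n)$ for some model. Projective models are cofinal. After
normalizing, which is a finite operation by the Grauert--Remmert theorem
\cite[Section 6.4]{BGR}, we may assume that $\fY$ is projective with
reduced special fiber. A general linear projection of the special fiber to
$\PP^n$ is finite, and \'etale at all generic points. Lifting its center,
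we get a finite morphism $\pi\,:\,\fY\,\too\,\widehat\PP^n$ to the formal
projective space, which is \'etale over a dense open subset.

Let $O\,\subset\,\widehat\PP^n$ be a nonempty affine open subset, and
$\omega$ a section of $\spe_*A^n$ over $\pi^{-1}(O)$. We claim that the
form $\mathrm{Tr}_\pi(\omega)$ on the generic fiber of $O$ is a section of
$\Omega^n_{O/K^\circ}$.

Let $\zeta$ be a generic point of the special fiber of $\fY$. The model is
smooth at $\zeta$, and every admissible blow--up is an isomorphism near
$\zeta$. So a single point of $\overline U^\an$ lies over $\zeta$, and the
generic fibers of the neighborhoods of $\zeta$ are a basis of
neighborhoods of this point. A germ of an invertible function at this
point is therefore $cu$, where $c\,\in\, K^*$ and $u$ is a unit on $\fY$
near $\zeta$. Its logarithmic differential is a section of
$\Omega^1_{\fY/K^\circ}$. Hence $\omega$ is a section of
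$\Omega^n_{\fY/K^\circ}$ near every $\zeta$. It follows that
$\mathrm{Tr}_\pi(\omega)$ is integral over a dense open subset of $O$.
Since the special fiber of $O$ is reduced and irreducible, it is integral
over $O$. This proves the claim.

The trace of $\overline U$ is the composition of $\mathrm{Tr}_\pi$ with
the trace of $\PP^n$. By the claim, on our class it takes a value in
$H^n(\widehat\PP^n,\Omega^n_{\widehat\PP^n/K^\circ})\,=\,K^\circ$.
\end{proof}

On $\overline U^\an$, consider the complex
$C^\bullet\,:=\,A^\bullet\cap\Omega^\bullet_c$. Its restriction to $U^\an$
is $A^\bullet$, so it contains the extension by zero $j_!A^\bullet$.

\begin{lemma}\label{lem:support}
\mbox{}
\begin{enumerate}
\item For every nonzero $c\,\in\, K^\circ$, the map
$j_!(A^q/c)\,\too\, C^q/c$ is an isomorphism of sheaves for all $q$.
\item The inclusion $j_!A^\bullet\,\too\, C^\bullet$ is a
quasi--isomorphism.
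\end{enumerate}
\end{lemma}

\begin{proof}
We have to show that, for $x\,\in\, D^\an$, the stalk $C^\bullet_x$ is an
acyclic complex of $K$--vector spaces. Let $t_1,\ldots,t_k$ be local
equations of the branches of $D$ through $x$, and put $t\,=\,t_1$.

A germ of $\Omega^q_c$ at $x$ has the form $t\alpha+dt\wedge\beta$ with
$\alpha$ and $\beta$ regular. For every $c\,\in\, K^*$, the set
$\{|t|\leq|c|\}$ is a neighborhood of $x$, so $t/c\,\in\,\cO^+_x$. For
small $c$ the germs $c\alpha$ and $c\beta$ lie in $A^\bullet_x$. Hence
$$
t\alpha+dt\wedge\beta\,=\,(t/c)\,c\alpha+d(t/c)\wedge c\beta\,\in\,
A^q_x\, .
$$
Thus $C^\bullet_x$ is the whole stalk of $\Omega^\bullet_c$, and (1)
follows.

By Kiehl's tubular neighborhood theorem \cite[Theorem 1.18]{Ki}, the point
$x$ has a basis of neighborhoods $S\times\BB^k_\epsilon$, where $S$ is an
affinoid in $\{t_1=\cdots=t_k=0\}$ and the $t_i$ are the coordinates of
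the polydisc. The Lie derivative along $t\,\partial/\partial t$ acts on
$\Omega^\bullet_c$, and it is homotopic to zero by Cartan's formula. In a
logarithmic basis, a germ of $\Omega^q_c$ is a series
$\sum_{\nu\geq 1}t^\nu\omega_\nu$, and the Lie derivative multiplies the
$\nu$--th term by $\nu$. Since $|\nu|^{-1}$ grows at most polynomially,
division by $\nu$ preserves convergence after shrinking $\epsilon$. So the
Lie derivative is bijective on the stalk, which is therefore acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume that $U$ is connected. Take
$$
\omega\,\in\, F^pH^i_\dR(V)\qquad\text{and}\qquad
\eta\,\in\, H^{2n-i}(\overline U,\Omega_c^{>n-p})\, .
$$
We must show that $\tr(\phi^*\omega\cup\eta)\,=\,0$, and we are free to
multiply $\omega$ and $\eta$ by nonzero constants. On a proper rigid
space, cohomology commutes with $\otimes_{K^\circ}K$. So we may assume
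that $\eta$ comes from a class in $H^{2n-i}(\overline U^\an,C^{>n-p})$,
again denoted by $\eta$.

On a normal crossing compactification of $V$, the logarithmic forms whose
restriction to $V^\an$ lies in $A^\bullet$ form a subcomplex. Its tensor
product with $K$ is the full logarithmic complex. So we may likewise
assume that $\omega$ comes from $H^i(V^\an,A^{\geq p})$. Then
$\phi^*\omega$ comes from a class
$$
\alpha\,\in\, H^i(U^\an,A^{\geq p})\, .
$$

By Lemma \ref{lem:support}(2), the image of $\eta$ in the cohomology of
$C^\bullet$ is a class
$\eta'\,\in\, H^{2n-i}(\overline U^\an,j_!A^\bullet)$. Form the product
$$
\alpha\cup\eta'\,\in\, H^{2n}(\overline U^\an,j_!A^\bullet)\, .
$$
Its image in $H^{2n}_\dR(\overline U)$ can be computed in
$j_!\Omega^\bullet$, so it depends on $\alpha$ only through the class
$\phi^*\omega\,\in\, H^i(U^\an,\Omega^\bullet)$. Representing the latter
by a logarithmic class, we see that this image is $\phi^*\omega\cup\eta$.

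Now let $c\,\in\, K^\circ$ be nonzero. By Lemma \ref{lem:support}(1), the
reduction of $\eta$ modulo $c$ is a class with coefficients in
$j_!(A^{>n-p}/c)$, and it maps to the reduction of $\eta'$. The wedge
product of $A^{\geq p}$ with $A^{>n-p}$ is zero. Hence $\alpha\cup\eta'$
vanishes in the cohomology of $j_!(A^\bullet/c)$, which means that it is
divisible by $c$. By Lemma \ref{lem:trace},
$$
|\tr(\phi^*\omega\cup\eta)|\,\leq\,|c|\, .
$$
As $c$ is arbitrary, the trace is zero. This proves the first assertion.

If $\phi$ is an isomorphism, the same applies to $\phi^{-1}$, so $\phi^*$
is an isomorphism of filtered spaces. The graded pieces of the Hodge
filtration are the spaces $H^q(\overline U,\Omega^p(\log D))$ \cite{De},
and the second assertion follows.
\end{proof}

\begin{remark}
Theorem \ref{thm:C} does not extend to the weight filtration. The
uniformization $\mathbb G_m^\an\,\too\, E^\an$ of a Tate elliptic curve
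pulls an invariant differential, of weight one, back to $dz/z$, which has
weight two.
\end{remark}

\end{document}
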